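# Rigidity of harmonic slicings in expanding cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hern [gr-qc/0001070] showed that planar harmonic slicings of expanding Kasner and Gowdy cosmologies generally end at coordinate singularities. Here the symmetry assumptions are removed, first from the slicing and then from the spacetime. Every vacuum Gowdy $T^3$ spacetime other than flat Kasner is shown to have exactly one harmonic slicing which covers its future, among all choices of initial slice and lapse. At most one such slicing exists in any closed, nearly isotropic cosmology with non-accelerating expansion, a class which includes an open set of vacuum solutions. Breakdown is generic in every closed cosmology which has no event horizons and whose volume element grows fast enough. Hern's conjecture on the collapsing direction is also proved.

## I. Introduction

A 3+1 evolution describes only that part of a spacetime which is reached by its spatial slices, and these are selected by the rule chosen for the lapse. The simple harmonic rule, under which the time coordinate $T$ obeys the wave equation, is attractive because it is local and leads to hyperbolic evolution systems. Its weakness is that nothing in the wave equation keeps the gradient of $T$ timelike.

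Hern [1] exhibited this weakness in the Kasner and Gowdy $T^3$ spacetimes. He considered slicings which start on a surface of constant areal time and depend on one spatial coordinate, and showed that all but the homogeneous one become singular in the expanding direction. He suggested that such failure is typical of prolonged expansion, and conjectured that planar slicings never fail in the collapsing direction. His argument uses an explicit solution in Bessel functions. No such solution is available for a general slicing of a Gowdy spacetime, or in a spacetime without symmetry.

This paper treats arbitrary initial slices and lapses. Section II sets up the problem and reviews earlier work. Section III deals with the Kasner spacetimes and finds the order of the breakdown time (Result A). Section IV proves that an inhomogeneous Gowdy spacetime has only one harmonic slicing covering its future (Result B). Section V assumes no symmetry of the spacetime. It shows that breakdown is generic under a weak expansion condition (Result C), and that at most one slicing survives if the expansion is nearly isotropic (Result D). Section VI settles the conjecture on collapse (Result E), and section VII discusses the scope of the results.

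## II. Harmonic Slicing and the Wave Equation

All metrics and functions are smooth. The spacetimes have the form $(t_-,\infty)\times\Sigma$, with $\Sigma$ a closed connected three-manifold and
$$g=-N^2dt^2+h_t .$$
This background foliation $\{\Sigma_t\}$ need not be harmonic. Write $D$ for the spatial gradient and $\mu=dv_h/N$. The equation $\Box\phi=0$ is then
$$\partial_t(\phi_t\,\mu)=\operatorname{div}_h(ND\phi)\,dv_h . \tag{1}$$
It conserves the flux and the symplectic product,
$$q(\phi)=\int_{\Sigma_t}\phi_t\,\mu ,\qquad \Omega(\phi,\psi)=\int_{\Sigma_t}(\phi\psi_t-\psi\phi_t)\,\mu . \tag{2}$$

A simple harmonic slicing is specified by a spacelike Cauchy surface $S$ and a positive lapse $N_0$ on it. Its time function $T$ solves (1), is constant on $S$, and has future normal derivative $1/N_0$ there. Its slices are level sets of $T$, and its lapse is given by $N_T^{-2}=-g(\nabla T,\nabla T)$. Time functions related by $T\mapsto AT+B$, with $A>0$, define the same slicing.

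The slicing will be called *future-global* if $\nabla T$ is timelike everywhere to the future of $S$. This is necessary for the slices to cover that region. The function $T$ then belongs to the convex cone $\mathcal C$ of solutions of (1) which satisfy
$$T_t\ge N|DT|_h\quad\text{for all sufficiently large }t . \tag{3}$$
A non-constant element of $\mathcal C$ has positive flux.

Call $[t_1,t_2]$ a *crossing interval* if every point of $\Sigma_{t_1}$ is joined to every point of $\Sigma_{t_2}$ by a causal curve. The spacetime has *no event horizons* if every $t_1$ begins a crossing interval.

In such a spacetime, a slicing which is not future-global ends at a coordinate singularity. Its slices are Cauchy surfaces lying to the past of a point $p$ at which $\nabla T$ is not timelike. They therefore avoid the future of $p$ and stay in a compact set. If $N_T$ were bounded on the maximally extended slicing, $\nabla T$ would be timelike on its closure and the slicing could be continued. Hence $N_T$ is unbounded.

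Pathologies of harmonic slicing were observed numerically by Alcubierre and Massó [2] and by Geyer and Herold [3]. The wave equation approach used here is that of [1,3]. Later work has analysed gauge shocks in the wider Bona–Massó family [4] and has designed alternative gauges for strongly expanding models [5].

The closest rigorous result concerns stiff fluids, since a solution of (1) with timelike gradient is the potential of an irrotational stiff fluid. Fournodavlos [6] proved that, for self-gravitating perturbations of FLRW with a positive cosmological constant, the gradient in general becomes spacelike. That regime has event horizons and is complementary to the one studied here.

Below, $C$ and $c$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

## III. Harmonic Slicings of the Kasner Spacetimes

Consider
$$g=-d\tau^2+\sum_i\tau^{2p_i}(dx^i)^2,\qquad \sum p_i=\sum p_i^2=1,$$
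on the quotient of $\mathbb R^3$ by an arbitrary lattice. There are no event horizons. All the exponents are less than $1$, except in the flat case $(1,0,0)$. With $s=\ln\tau$, conditions (1) and (3) become
$$T_{ss}=\sum_i e^{2(1-p_i)s}\,\partial_i^2T,\qquad T_s\ge\Big(\sum_i e^{2(1-p_i)s}(\partial_iT)^2\Big)^{1/2}. \tag{4}$$

**Result A.** *In a non-flat Kasner spacetime every $T\in\mathcal C$ has the form $A\ln\tau+B$. In the flat case every $T\in\mathcal C$ is independent of $x^2$ and $x^3$, and every initial lapse on a surface of constant $\tau$ which depends on $x^1$ alone gives a future-global slicing.*

*In the non-flat case, let $\phi$ be a non-constant solution of zero flux, and put $p=\min\{p_i:\partial_i\phi\not\equiv0\}$. Let $\tau_*$ be the first time $\tau\ge1$ at which the gradient of $\ln\tau+\epsilon\phi$ fails somewhere to be timelike. Then, as $\epsilon\to0^+$,*
$$\tau_*\asymp\epsilon^{-2/(1-p)} .$$

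The Fourier coefficient $y(s)$ of a solution at wave vector $k$ satisfies
$$y''+\omega^2y=0,\qquad \omega^2=\sum_i k_i^2e^{2(1-p_i)s}.$$
The late-time behaviour of these modes is known [7,8]. A bound uniform in $k$ is needed here, and it follows from the usual adiabatic invariant.

Suppose that $|\omega'|+|\omega''|\le C\omega$ and $\omega\ge ce^{cs}$ for $s\ge0$. Put
$$J=\omega|y|^2+\frac{|y'|^2}{\omega},\qquad \tilde J=J+\frac{\omega'}{\omega^2}\operatorname{Re}(\bar yy').$$
Then $\tilde J'=(\omega'/\omega^2)'\operatorname{Re}(\bar yy')$. Since $|\bar yy'|\le J/2$, both $|\tilde J-J|$ and $|\tilde J'|$ are at most $CJ/\omega$. The function $1/\omega$ is integrable, so Gronwall's inequality keeps $J$ within constant factors once $\omega$ is large. On the preceding bounded interval it suffices that $|J'|\le CJ$. Therefore
$$|y'|^2+\omega^2|y|^2\asymp\omega(s)\,J(0), \tag{5}$$
with constants depending only on those in the hypotheses. In the non-flat case the hypotheses hold uniformly for all $k\ne0$. In the flat case they hold for each $k$ with $(k_2,k_3)\ne0$.

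The spatial mean of any solution is $As+B$. If the inequality in (4) holds on a slice, then integrating $T_s$ and the spatial gradient against $e^{-ik\cdot x}$ gives
$$|y'|\le A,\qquad \omega|y|\le A . \tag{6}$$
This contradicts (5) at late times unless $y\equiv0$, which proves the two statements about $\mathcal C$. In the flat case the remaining equation is $T_{ss}=\partial_1^2T$. The quantities $T_s\pm\partial_1T$ are constant along null lines, and so they stay positive.

For the breakdown time, choose a non-zero mode of $\phi$ with $k_i\neq0$ for some $i$ with $p_i=p$. Equations (5) and (6) give $\epsilon^2\tau^{1-p}\le C$ for $1\le\tau<\tau_*$.

Conversely, every mode present in $\phi$ has $\omega(s)\le\omega(0)\tau^{1-p}$, and the initial Fourier coefficients decrease rapidly. Summing the square roots of (5) gives
$$|\phi_s|+\Big(\sum_i e^{2(1-p_i)s}(\partial_i\phi)^2\Big)^{1/2}\le C\tau^{(1-p)/2}.$$
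The gradient is thus timelike while $C\epsilon\tau^{(1-p)/2}<1$, and Result A follows.

In the example of [1], $p=-1/3$ and $\tau\propto t^{3/4}$. The single-mode estimate $t_{\rm sing}\propto\epsilon^{-2}$ made there is recovered.

## IV. Harmonic Slicings of Gowdy Cosmologies

The Gowdy $T^3$ metrics are
$$g=e^{\lambda/2}t^{-1/2}(-dt^2+d\theta^2)+t\big[e^P(d\sigma+Q\,d\delta)^2+e^{-P}d\delta^2\big],$$
where $P$, $Q$ and $\lambda$ depend on $t>0$ and $\theta$, and the spatial coordinates have period $2\pi$. Put $v=(P_t,e^PQ_t)$ and $w=(P_\theta,e^PQ_\theta)$. The vacuum equations are
$$P_{tt}+\frac{P_t}{t}-P_{\theta\theta}=e^{2P}(Q_t^2-Q_\theta^2),\qquad Q_{tt}+\frac{Q_t}{t}-Q_{\theta\theta}=-2(P_tQ_t-P_\theta Q_\theta),$$
$$\lambda_t=t(|v|^2+|w|^2),\qquad \lambda_\theta=2t\,v\cdot w . \tag{7}$$
Differentiating (7) and substituting the evolution equations gives
$$\lambda_{tt}-\lambda_{\theta\theta}=|w|^2-|v|^2 . \tag{8}$$

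**Result B.** *In a vacuum Gowdy $T^3$ spacetime other than flat Kasner, every $T\in\mathcal C$ has the form $A\ln t+B$. Thus a harmonic slicing is future-global if and only if its initial slice has constant $t$ and its initial lapse is a constant multiple of $e^{\lambda/4}$. Every other choice leads to a coordinate singularity.*

If the metric is independent of $\theta$, then $(P,Q)$ is a geodesic of the hyperbolic plane parametrized by $\ln t$. A linear change of $(\sigma,\delta)$ gives $Q=0$ and $P=b\ln t$. This is a Kasner metric on a lattice, with $\tau\propto t^{(b^2+3)/4}$, and Result A applies.

Assume from now on that the metric depends on $\theta$. Ringström [9, Proposition 1 and Theorem 7] proved that there is then a constant $c_\lambda>0$ such that, for large $t$ and uniformly in $\theta$,
$$|v|+|w|\le Ct^{-1/2},\qquad |\lambda-c_\lambda t|\le C\ln t . \tag{9}$$
In particular $|\lambda_\theta|\le\lambda_t\le C$. The metric of the $(\sigma,\delta)$ tori grows at most like $e^{C\sqrt t}$, while $N^2$ grows exponentially. All late intervals of length $2\pi$ are therefore crossing intervals, and there are no event horizons.

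Let $T\in\mathcal C$, and let $\bar T(t,\theta)$ be its average over $\sigma$ and $\delta$. Then $\bar T_t\ge|\bar T_\theta|$ at late times, and
$$t(t\bar T_t)_t=t^2\bar T_{\theta\theta}.$$
The Fourier modes in $\theta$ obey (5) and (6), with $s=\ln t$ and $\omega=|n|e^s$. Hence $\bar T=A\ln t+B$. This is Hern's planar case.

It remains to show that the Fourier coefficient $\phi(t,\theta)$ of $T$ at any wave vector $(m_1,m_2)\ne0$ in $(\sigma,\delta)$ vanishes. It satisfies
$$t(t\phi_t)_t-t^2\phi_{\theta\theta}+W\phi=0, \tag{10}$$
where
$$W=e^{\lambda/2}t^{1/2}(x^2+y^2),\qquad x=e^{-P/2}m_1,\qquad y=e^{P/2}(m_2-Qm_1).$$
Integrating (3) over the tori, as in (6), shows that for $t\ge t_1$, say,
$$t|\phi_t|\le A,\qquad t^2|\phi_\theta|^2+W|\phi|^2\le A^2 . \tag{11}$$

The field equations force $W$ to increase. Direct differentiation gives
$$\partial_t\ln(x^2+y^2)=\xi\cdot v,\qquad \xi=\frac{(y^2-x^2,\,-2xy)}{x^2+y^2},$$
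and $\xi$ is a unit vector. By (7) the logarithmic derivative of $W$ is then a sum of squares:
$$\frac{W_t}{W}=\frac{\lambda_t}{2}+\frac1{2t}+\xi\cdot v=\frac{|tv+\xi|^2+t^2|w|^2}{2t}\ge0 . \tag{12}$$
Since $t^2|v|^2\le2|tv+\xi|^2+2$, it also follows that
$$\lambda_t\le 4\frac{W_t}{W}+\frac2t . \tag{13}$$
By (9), $x^2+y^2\ge ce^{-C\sqrt t}$, and so $W\ge e^{c_\lambda t/4}$ for large $t$. Thus $\phi$ decays exponentially, by (11).

Define
$$\mathcal E=t^2|\phi_t|^2+t^2|\phi_\theta|^2+W|\phi|^2,\qquad j=2t^2\operatorname{Re}(\bar\phi_t\phi_\theta).$$
Equation (10) gives
$$\mathcal E_t-j_\theta=Z,\qquad Z=2t|\phi_\theta|^2+W_t|\phi|^2\ge0 . \tag{14}$$
The energy $E(t)=\oint\mathcal E\,d\theta$ is therefore non-decreasing, and by (11) it is bounded. Write $\iint$ for the integral over $[t_1,t']\times S^1$, and let $t'\to\infty$. Then
$$\iint Z=O(1),\qquad \iint tZ=o(t'), \tag{15}$$
where the second statement follows from the first by dominated convergence.

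To show that $E$ vanishes, multiply (14) by $\lambda$:
$$\frac{d}{dt}\oint\lambda\mathcal E\,d\theta=\oint(\lambda_t\mathcal E-\lambda_\theta j+\lambda Z)\,d\theta . \tag{16}$$
Each term on the right will be shown to have time integral $o(t')$.

For the last term this follows from (15) and $|\lambda|\le Ct$. Equation (15) also gives
$$\iint t^2|\phi_\theta|^2=o(t').$$
Since $|\lambda_\theta j|\le Ct|\phi_\theta|$, the Cauchy–Schwarz inequality then deals with the middle term.

For the first term, write
$$\mathcal E=\mathcal L+2t^2|\phi_\theta|^2+2W|\phi|^2,\qquad \mathcal L=t^2|\phi_t|^2-t^2|\phi_\theta|^2-W|\phi|^2 .$$
As $\lambda_t$ is bounded, $\iint\lambda_tt^2|\phi_\theta|^2=o(t')$. By (11) and (13),
$$\iint\lambda_tW|\phi|^2\le\iint\Big(4Z+\frac{2A^2}{t}\Big)=O(\ln t').$$

Only $\lambda_t\mathcal L$ is left. The function $f=|\phi|^2$ satisfies $t^2(f_{tt}-f_{\theta\theta})+tf_t=2\mathcal L$. Integration by parts in $\theta$ therefore gives
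$$2\oint\lambda_t\mathcal L\,d\theta=\frac{d}{dt}\oint t^2(\lambda_tf_t+\lambda_\theta f_\theta)\,d\theta-\oint\big[t\lambda_tf_t+2t\lambda_\theta f_\theta+t^2(\lambda_{tt}-\lambda_{\theta\theta})f_t\big]d\theta .$$
Second derivatives of $\lambda$ occur only in the combination (8), so by (9) all the coefficients grow at most polynomially. On the other hand, $|f_t|$ and $|f_\theta|$ are at most $2A|\phi|/t$, which decays exponentially. Hence $\iint\lambda_t\mathcal L=O(1)$.

Integrating (16) now gives $\oint\lambda\mathcal E\,d\theta=o(t')$ at time $t'$. But $\lambda\ge c_\lambda t'/2$ at late times, so $E(t')\to0$. Being non-negative and non-decreasing, $E$ vanishes for $t\ge t_1$.

Thus $T=\bar T$ at late times, and hence everywhere by uniqueness for the wave equation. The function $\ln t$ is harmonic, with lapse $t^{3/4}e^{\lambda/4}$, so Result B is proved.

## V. Harmonic Slicings of Cosmologies without Symmetry

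Without symmetry, condition (3) cannot be averaged to give bounds such as (6) and (11). A substitute is provided by causality, since a function satisfying (3) is non-decreasing along causal curves.

Let $\nu$ be a smooth positive probability measure on $\Sigma$, and put
$$V(t)=\min_\Sigma\frac{\mu}{\nu}.$$
When $N=1$ this is the smallest comoving volume element. Let $t_1<t_2\le t_3<t_4$, where $[t_1,t_2]$ and $[t_3,t_4]$ are crossing intervals, and let $T$ be a solution satisfying (3) for $t\ge t_1$. For every point $p\in[t_2,t_3]\times\Sigma$ and every $z\in\Sigma$,
$$T(t_1,z)\le T(p)\le T(t_4,z).$$
Average over $z$, and use $\int T_t\,d\nu\le q(T)/V$. The oscillation of $T$, meaning its maximum less its minimum, is found to satisfy
$$\operatorname*{osc}_{[t_2,t_3]\times\Sigma}T\le q(T)\int_{t_1}^{t_4}\frac{dt}{V(t)} . \tag{17}$$

**Result C.** *Suppose there is a sequence of pairs of adjacent crossing intervals $[t_1,t_2]$, $[t_2,t_4]$, with $t_1\to\infty$, along which $\int_{t_1}^{t_4}dt/V\to0$. Then $\Omega(\phi,\psi)=0$ for all $\phi,\psi$ of zero flux in the linear span of $\mathcal C$. The closure of this span has infinite codimension in the space of solutions with the $C^\infty$ topology. In particular, an open and dense set of choices of initial slice and lapse leads to a coordinate singularity.*

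The hypothesis holds whenever there are no event horizons and $\int^\infty dt/V<\infty$. For unit lapse it is thus enough that there be no event horizons and that the volume element grow like $t^{1+\epsilon}$ for some $\epsilon>0$. No field equations or bounds on derivatives of the metric are involved.

The hypothesis also holds when $N$ and $h$ agree up to bounded factors with those of a non-flat Kasner metric. There $V\asymp\tau$, and a crossing takes a proper time $O(\tau^{\max p_i})$.

To prove the result, note that since both fluxes vanish,
$$\Omega(\phi,\psi)=\int_{\Sigma_t}\big[(\phi-c_1)\psi_t-(\psi-c_2)\phi_t\big]\mu \tag{18}$$
for any constants $c_1$ and $c_2$. Each of $\phi$ and $\psi$ is a finite linear combination of elements of $\mathcal C$. Hence $\int|\phi_t|\mu$ and $\int|\psi_t|\mu$ are bounded at late times. By (17), the oscillations of $\phi$ and $\psi$ on $\Sigma_{t_2}$ tend to zero along the sequence. The conserved quantity (18) must therefore vanish.

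By continuity, $\Omega$ also vanishes on the closure $\mathcal I$ of the zero-flux part of the span. Choose a $d$-dimensional space of functions $f$ on one slice with $\int f\mu=0$. The Cauchy data $(f,0)$ and $(0,f)$ span a $2d$-dimensional space on which $\Omega$ is non-degenerate. The subspace $\mathcal I$ meets it in dimension at most $d$, and so has codimension at least $d$ for every $d$.

The closure of the whole span exceeds $\mathcal I$ by at most one dimension. It is thus a closed subspace of infinite codimension, and is nowhere dense. The solutions arising from an initial slice and lapse form an open set, which completes the proof.

The mechanism resembles the Wronskian argument for the oscillator $y''+\omega^2y=0$ with $\omega\to\infty$, which cannot have two independent solutions of bounded energy; compare the theorems of Milloux and Hartman [10].

More can be said when the expansion is nearly isotropic. Write the metric in conformal time as
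$$g=a(t)^2(-\alpha^2dt^2+\gamma_t),\qquad H=a'/a,$$
and suppose that the following conditions hold for large $t$, with a constant $C_0$ and a fixed metric $\gamma_*$.

1. $a\to\infty$, $0<H\le C_0$ and $|H'|\le C_0H$.
2. Each $(\Sigma,\gamma_t)$ is $C_0$-bi-Lipschitz diffeomorphic to $(\Sigma,\gamma_*)$.
3. $|\alpha-1|\le\kappa$ and $|\partial_t\gamma|_\gamma+|D\alpha|_\gamma\le\kappa H$.

The first condition holds if $a$ grows as a power $p\in(0,1]$ of proper time. The metrics $\gamma_t$ are not required to converge.

**Result D.** *If $\kappa$ is sufficiently small, depending only on $C_0$ and $\gamma_*$, then any two elements of $\mathcal C$ with the same flux differ by a constant. The spacetime thus has at most one future-global harmonic slicing, and every other harmonic slicing ends at a coordinate singularity.*

The first step is to show that an arbitrary solution $\psi$ of zero flux decays. This uses a corrected energy of the type employed in [9,11]. Let norms and the volume element $dv$ refer to $\gamma_t$, and put $u=\psi_t/\alpha$ and
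$$E_1=\int u^2dv,\qquad E_2=\int|D\psi|^2dv,\qquad E=E_1+E_2,\qquad X=\int\psi u\,dv .$$
Condition 2 bounds the diameter, the volume, its reciprocal and the Poincaré constant. Since $\int u\,dv=0$, it follows that $|X|\le C\sqrt{E_1E_2}$.

Equation (1) reads $\partial_t(a^2u\,dv)=a^2\operatorname{div}(\alpha D\psi)\,dv$. With $\dot\gamma=\partial_t\gamma$, it gives
$$E'=-4HE_1+\int\Big[\tfrac12\operatorname{tr}\dot\gamma\,(|D\psi|^2-u^2)-\dot\gamma(D\psi,D\psi)+2u\,D\psi\cdot D\alpha\Big]dv,$$
$$X'=-2HX+\int\alpha\,(u^2-|D\psi|^2)\,dv .$$
For $0<\beta\le1$, conditions 1 and 3 then show that $F=E+\beta HX$ satisfies
$$F'\le H\Big[-(4-\beta)E_1-\beta E_2+C\beta\sqrt{E_1E_2}+C\kappa E\Big].$$
Choose first $\beta$ and then $\kappa$ small. Then $E/2\le F\le3E/2$ and $F'\le-\beta HE/4$, so that
$$E\le Ca^{-\beta/6}\to0 . \tag{19}$$

The second step is to apply (17). Let $L$ be four times an upper bound for the diameters. For small $\kappa$, one has $\alpha\ge1/2$, and $\gamma_t$-lengths change by at most a factor of $2$ over any interval of length $2L+1$. Every late interval of length $L$ is then a crossing interval.

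On $[b-L,b+L+1]$ the measure $\mu=a^2dv/\alpha$ is comparable to $a(b)^2dv_b$, where $dv_b$ is the volume element of $\gamma_b$. Take $\nu$ proportional to $dv_b$. For $T\in\mathcal C$ and large $b$, (17) gives
$$\operatorname*{osc}_{[b,b+1]\times\Sigma}T\le\frac{Cq(T)}{a(b)^{2}} . \tag{20}$$

Now let $T_1,T_2\in\mathcal C$ have equal flux. Put $\phi=T_1-T_2$ and $U=T_1+T_2$, so that $|\phi_t|\le U_t$ at late times. In (18), take $c_1$ to be a value of $\phi$ on $\Sigma_b$ and $c_2$ to be the mean of $\psi$ there. Average (18) over $t\in[b,b+1]$, and let $\varepsilon_b$ be the maximum of $E^{1/2}$ on this interval.

By (20), the first term of (18) is at most $C\varepsilon_b$. In the second term the measure $U_t\,\mu$ might concentrate in space, but its time integral cannot. Define
$$\Psi(z)=\max_{b\le t\le b+1}|\psi(t,z)-c_2|\le|\psi(b,z)-c_2|+\int_b^{b+1}|\psi_t(t,z)|\,dt .$$
The Poincaré inequality gives $\int\Psi\,dv_b\le C\varepsilon_b$. Using (20) once more,
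$$\int_b^{b+1}\!\!\int_\Sigma|\psi-c_2|\,U_t\,\mu\,dt\le Ca(b)^2\int_\Sigma\Psi(z)\big[U(b+1,z)-U(b,z)\big]dv_b\le C\varepsilon_b .$$

Letting $b\to\infty$ and using (19) gives $\Omega(\phi,\psi)=0$ for every $\psi$ of zero flux. Data of the form $(f,0)$ for $\psi$ show that $\phi_t=0$ on a slice. Data $(0,f)$ with $\int f\mu=0$ show that $\phi$ is constant there. This proves Result D.

The result applies to an open set of solutions of Einstein's equations. Consider vacuum data close to those of a Milne model over a closed hyperbolic three-manifold. Andersson and Moncrief [11] proved that their future development is foliated by slices of constant mean curvature $K\nearrow0$. The form of the theorem used here is that of Andersson and Fajman [12, Theorem 1 and the accompanying decay rates], who also allow Vlasov matter.

In their spatially harmonic coordinates, $K^2h$ converges in $H^6$ to a hyperbolic metric. The trace-free extrinsic curvature multiplied by $K$ tends to zero in $H^5$. The lapse for the time function $K$, multiplied by $K^2$, tends to $3$ in $H^6$.

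Put $a=-3/K$ and $t=\ln a$, and remove the shift by flowing along the normals. Then $H=1$ and condition 2 holds. The quantities $\alpha-1$, $D\alpha$ and $\partial_t\gamma$ tend uniformly to zero, so condition 3 holds at late times for any $\kappa>0$. Each of these spacetimes therefore has at most one future-global harmonic slicing.

## VI. Harmonic Slicings of Collapsing Cosmologies

Hern proved that a planar slicing reaches the Gowdy singularity if the mean of the initial value of $T_t$ exceeds the sum of the moduli of its other Fourier coefficients. He conjectured that no such restriction is needed. This is correct, but only for planar slicings.

**Result E.** *In a Gowdy $T^3$ spacetime, let $T(t,\theta)$ be harmonic and constant on $t=t_0$, with $T_t(t_0,\theta)=I(\theta)>0$. Then*
$$t_0\min I\le t\,(T_t\pm T_\theta)\le t_0\max I\qquad(0<t\le t_0). \tag{21}$$
*The slicing is regular and covers the whole region $0<t\le t_0$.*

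*In contrast, in any spacetime every initial lapse has smooth perturbations, arbitrarily small in the supremum norm, for which $\nabla T$ ceases to be timelike both to the past and to the future of the initial slice.*

The functions $u_\pm=t(T_t\pm T_\theta)$ satisfy
$$(\partial_t\mp\partial_\theta)\big(t^{-1/2}u_\pm\big)=-\tfrac12t^{-3/2}u_\mp . \tag{22}$$
Read backwards in time, this is a form of the telegraph system of Goldstein and Kac [13], and it preserves positivity. As long as $u_\mp>0$, the function $t^{-1/2}u_\pm$ increases towards the past along its characteristic, so neither function can be the first to vanish.

Equal constants $u_+=u_-$ also solve (22). Applying positivity to $u_\pm-c_1$ and $c_2-u_\pm$, for any $c_1<t_0\min I$ and $c_2>t_0\max I$, gives (21). Hence $N_T^{-2}=e^{-\lambda/2}t^{-3/2}u_+u_-$ is positive. Also $T\to-\infty$ uniformly as $t\to0$. Every level set below the initial one is thus a compact spacelike graph, and these graphs fill the region.

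The second statement is an instance of the familiar focusing of spherical waves [14]. Given $0<\epsilon<1$, choose $\chi$ with compact support in $(0,2)$ such that $|\chi|\le1$, $\chi(1)=0$ and $\chi'(1)=-2/\epsilon$. In Minkowski spacetime the data $T=0$, $T_t=1+\epsilon\chi(|x|)$ give
$$T(t,0)=t\big[1+\epsilon\chi(|t|)\big],\qquad T_t(\pm1,0)=-1 .$$

In a general spacetime, take Gaussian coordinates about the initial slice which are orthonormal at the point $x=0$. Prescribe $T=0$ and normal derivative $N_0^{-1}[1+\epsilon\chi(|x|/r)]$. As $r\to0$, the metric rescaled by $r^{-2}$ converges smoothly on compact sets to the Minkowski metric.

By continuous dependence for the wave equation, $r^{-1}N_0(0)\,T(rt,rx)$ converges locally in $C^1$ to the solution above. Hence $T_t(\pm r,0)<0$ for small $r$. On each side of the initial slice there is therefore a point where $T_t=0$, and there $\nabla T$ is not timelike.

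## VII. Discussion

The failures found in [1] do not depend on planar symmetry. In the Gowdy cosmologies other than flat Kasner, and in the spacetimes of Result D, at most one simple harmonic slicing covers the future. Any change of its initial data which alters the foliation, however small, produces a coordinate singularity. Equivalently, these spacetimes carry at most one irrotational stiff test fluid which exists for all late times, up to a constant factor in its density.

Result D does not assert that the exceptional slicing exists. Result C concerns joint variations of the initial slice and lapse, and does not say what happens for each fixed initial slice. Neither result applies to slicings with a general time-dependent slicing density.

Prolonged expansion alone does not imply uniqueness. In the de Sitter metric $\eta^{-2}(-d\eta^2+dx^2+dy^2+dz^2)$ on $(-\infty,0)\times T^3$, the functions
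$$T=\eta^3+\epsilon\,(\sin\eta-\eta\cos\eta)\cos x$$
are harmonic. They satisfy $T_\eta-|T_x|\ge3\eta^2(1-|\epsilon|/2)$, so each $|\epsilon|<2$ gives a different slicing of the whole spacetime. The restriction to non-accelerating expansion in Result D therefore cannot simply be dropped. Whether its restriction to nearly isotropic expansion can be removed, as Results A and B suggest, remains open.
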